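# A Short Construction of the $p$-Adic 6-Functor Formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of Mann's 6-functor formalism for solid almost $\mathcal O^+/\pi$-modules on small v-stacks, for all integral torsion coefficients and all bdcs maps. The starting point is that solid pullback along a flat finitely presented ring map has Tor dimension at most $1$, because countable flat modules have projective dimension at most $1$. Uniform Tor bounds and Tate acyclicity then give v-descent, and the theory of proper maps reduces to discrete modules. The proof uses no alterations, no Zariski–Riemann spaces and no theory of descendable maps of analytic rings.

## 1 Introduction

### 1.1 Six Functors in $p$-Adic Geometry

The cohomology of locally compact Hausdorff spaces is governed by six operations on derived categories of sheaves. Scholze [ECD] built these operations for étale $\mathbb F_\ell$-sheaves on small v-stacks when $\ell\ne p$. For $\ell=p$ base-change fails, since the cohomology of a closed disc grows with the ground field. Mann [Man22] found a substitute: solid almost modules over $\mathcal O^+/\pi$, or more generally over a system $\Lambda$ of integral torsion coefficients (Definition 3.1.1). We reprove the two theorems that set up his theory.

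The first provides the categories. Recall that $\operatorname{Spa}(B,B^+)$ is *of weakly perfectly finite type* over $\operatorname{Spa}(A,A^+)$ if $B$ is a topological quotient of some $A\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty}\rangle$.

**Theorem 1.1.1** ([Man22, Theorem 1.2.1]). *There is a unique hypercomplete v-sheaf $(X,\Lambda)\mapsto\mathcal D(X,\Lambda)$ of symmetric monoidal $\infty$-categories on small v-stacks with integral torsion coefficients such that, functorially,*
$$\mathcal D(X,\Lambda)=D^a_\square(\Lambda(X))$$
*for every affinoid perfectoid $X$ of weakly perfectly finite type over a totally disconnected space.*

This yields the functors $\otimes$, $\underline{\operatorname{Hom}}$, $f^*$ and $f_*$. The other two are attached to *bdcs* maps (Definition 3.5.4), a class containing all maps of rigid-analytic varieties. The following is the main result of [Man22].

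**Theorem 1.1.2** ([Man22, Theorem 1.2.4]). *Every bdcs map $f\colon Y\to X$ has an adjoint pair $f_!\colon\mathcal D(Y,\Lambda)\rightleftarrows\mathcal D(X,\Lambda):f^!$, and there are the following natural isomorphisms.*

1. *(Functoriality) $(gf)^*=f^*g^*$ and $(gf)_*=g_*f_*$ for all composable maps, and $(gf)_!=g_!f_!$ and $(gf)^!=f^!g^!$ for bdcs maps.*
2. *(Special cases) $f^!=f^*$ if $f$ is étale, and $f_!=f_*$ if $f$ is proper and bdcs.*
3. *(Projection formula) $f_!(N\otimes f^*M)=f_!N\otimes M$.*
4. *(Proper base-change) $g^*f_!=f'_!g'^*$ for every $g\colon X'\to X$, where $f'$ and $g'$ are the base-changes of $f$ and $g$.*

*Over any fixed base, these data come from a lax symmetric monoidal functor on the $\infty$-category of correspondences.*

### 1.2 Comparison with Earlier Work

Mann's proof rests on a descent theory for analytic rings, involving enriched endofunctors and several notions of descendability [Man22, §§2.5–2.8]. He verifies descendability using fppf covers, Zariski–Riemann spaces and global dimension. His proof of v-descent also needs a Tor bound for valuation rings, which he obtains from alterations and ramification theory [Man22, §2.11]. His projection formula needs a separate study of the flat dimension of free solid modules.

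We know of no other proof of the two theorems. The extensions in [AM24, ALM24] build on Mann's descent theorem, and [HM24, CLL25] rework only the categorical part. Li–Reinecke–Zavyalov [LRZ24] give a simple proof of Poincaré duality, Mann's first application, but they do so by bypassing the formalism. We do not treat the applications here.

Three observations replace the ingredients above.

- **Flat maps.** Solid pullback along a finite type map $R\to S$ of finitely generated rings depends only on the $R$-module $S$. If this module is flat, it has a two-term resolution by summands of $R[t]$. This gives Tor dimension $\le1$ (Proposition 2.2.1).
- **Descent.** Call an affinoid perfectoid space *tame* if all maps to it have uniformly bounded Tor dimension. Tameness alone implies descent (Theorem 3.3.3), and it can be checked by a computation on the diagonal.
- **Proper maps.** For proper bdcs $Y\to Z$ with $Z$ strictly totally disconnected, $\mathcal D(Y)$ is obtained from the discrete modules on $Y$ by tensoring with $\mathcal D(Z)$. Base-change and the projection formula follow together (Proposition 3.5.2).

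Several ideas are borrowed. The functor $\Phi_N$ of §2.2 occurs in the proof of [Man22, Lemma 2.10.6], and Mikami [Mik22] has a related description of flat solid pullback. The graph argument of Lemma 3.2.3 occurs in [Man22, Proposition 3.3.5], where it comes after descent. Combining Tor bounds with left-bounded totalizations is from [Man22, §3.1]. Passing from descent to hyperdescent through mapping spaces is found in [BS17, §11] and [Man22, §A.3]. Proposition 2.3.1 is a variant of Mathew's argument [Mat16, §3], and tensor products of categories are used in a similar way in [AM24]. Lemmas 3.1.2(ii) and 3.5.3, §3.4 and Appendix A follow Mann closely. We include their proofs so that no result of [Man22] is assumed.

### 1.3 Overview of the Paper

Section 2 proves two results on solid modules over discrete rings. Section 3 applies them to perfectoid spaces: Theorem 1.1.1 is proved in §3.3 and Theorem 1.1.2 in §3.6. Appendix A contains the formal arguments about correspondences.

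### 1.4 Notation and Conventions

Rings are discrete and animated, and *classical* if concentrated in degree $0$. Tensor products are derived and indexing is homological. An object is *static* if it lies in the heart, and *left-bounded* if it lies in some $D_{\le c}$. Perfectoid spaces have characteristic $p$ unless they are untilts, and $\varpi$ denotes a pseudouniformizer. We write *std* for "strictly totally disconnected", and $f_Z\colon Y_Z\to Z$ for a base-change of $f$. We use the basic geometry of diamonds from [ECD].

As in [AM24], we fix an arbitrary cutoff cardinal for condensed sets, so that our categories of modules are presentable. Mann also constructs the formalism for each cutoff; we leave aside his set-theoretic passage to the union over all cutoffs. Sheafification on the v-site is performed in a larger universe.

## 2 Solid Modules and Descent

After recalling the foundations in §2.1, we bound the Tor dimension of flat maps in §2.2 and turn Tor bounds into descent in §2.3.

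### 2.1 Solid and Almost Modules

For a ring $R$, let $D_\square(R)$ be the $\infty$-category of modules over the analytic ring $R_\square$. It is stable, compactly generated and symmetric monoidal, and contains $D(R)$ as its discrete objects. Its $t$-structure is left and right complete, and products and filtered colimits are $t$-exact.

For $f\colon R\to S$, the pullback $f^*$ is right $t$-exact. The restriction $f_*$ is $t$-exact, conservative, and preserves limits and colimits. Put $T_S=f_*f^*$. We use the following standard facts; see [CS19, Lectures VII–XI], [And21, §3] and [Sch25, Lecture IX].

- **(S1)** If $R$ is classical and of finite type over $\mathbb Z$, then $D_\square(R)$ is the derived category of its heart, which has the compact projective generators $\prod_IR$. If $S$ is another such ring, then $T_S\prod_IR=\prod_IS$.
- **(S2)** $T_S$ commutes with filtered colimits in $S$. If $\pi_0f$ is integral, then $D_\square(S)=\operatorname{Mod}_S(D_\square(R))$. Moreover $T_{R[t]}=\underline{\operatorname{Hom}}_{\mathbb Z}(\mathbb Z((t^{-1}))/\mathbb Z[t],-)$. This is $t$-exact, since $\mathbb Z((t^{-1}))/\mathbb Z[t]\cong\prod_{\mathbb N}\mathbb Z$ is internally projective among solid abelian groups.
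- **(S3)** In a pushout square of rings, pullback commutes with restriction. This follows from (S2), as every map is a polynomial extension followed by a surjection on $\pi_0$.
- **(S4)** Pullback along $R\to R[1/a]$ has a left adjoint satisfying the projection formula.

Suppose that $R$ is an algebra over $A^+$ for a perfectoid pair $(A,A^+)$, and put $\mathfrak m=A^{\circ\circ}$. Let $D^a_\square(R)$ be the quotient of $D_\square(R)$ by the objects $M$ with $\mathfrak m\otimes_{A^+}M=0$, and define $D^a(R)$ likewise. The quotient functor is $t$-exact and has both adjoints. Its left adjoint makes $D^a_\square(R)$ a retract of $D_\square(R)$.

Everything above, except compact generation and (S1), passes to $D^a_\square$. By (S2), an almost isomorphism of rings that is integral on $\pi_0$ induces an equivalence on $D^a_\square$.

We say that an exact functor has *Tor dimension $\le c$* if it maps $D_{\le0}$ into $D_{\le c}$. For a colimit-preserving functor this can be tested on static objects. For a cosimplicial object $M^\bullet$ in $D_{\le c}$ we have
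$$\operatorname{fib}(\operatorname{Tot}M^\bullet\to\operatorname{Tot}_nM^\bullet)\in D_{\le c-n-1}.\tag{1}$$
Hence uniformly left-bounded totalizations commute with filtered colimits and with functors of finite Tor dimension.

### 2.2 Flat Maps

Solid pullback along a flat map need not be $t$-exact. The next result shows that it fails by at most one degree.

**Proposition 2.2.1.** *Let $R$ be a classical ring, let $S$ be a filtered colimit of flat finitely presented $R$-algebras, and put $\Psi=\operatorname{fib}(\mathrm{id}\to T_S)$.*

(i) *$T_S$ has Tor dimension $\le1$.*

(ii) *If these algebras are faithfully flat, then $\Psi^2$ has Tor dimension $\le-1$.*

*Proof.* By (S3), $\Psi^2$ is the total fiber of the square formed by $\mathrm{id}$, $T_S$, $T_S$ and $T_{S\otimes_RS}$. By (S2) and (S3), both claims are therefore stable under filtered colimits in $S$ and base-change in $R$. By noetherian approximation we may assume that $R$ and $S$ are of finite type over $\mathbb Z$. In particular they are countable.

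For a classical $R$-module $N$, consider the functor
$$P\mapsto\underline{\operatorname{Hom}}_R(\underline{\operatorname{Hom}}_R(P,R),N)$$
on compact projective objects. It sends $\prod_IR$ to $\prod_IN$. By (S1) it extends uniquely to a colimit-preserving endofunctor $\Phi_N$ of $D_\square(R)$, and $\Phi_{S'}=T_{S'}$ naturally in the finite type classical $R$-algebra $S'$. Since products are exact, $N\mapsto\Phi_N$ carries short exact sequences to cofiber sequences.

Let $N$ be countable and flat. A countably presented flat module has projective dimension $\le1$ [Laz69], so there is a resolution
$$0\to L_1\to L_0\to N\to0$$
by countable projective modules. Each $L_i$ is a direct summand of the $R$-module $R[t]$. Thus $\Phi_{L_i}$ is a retract of $T_{R[t]}$ and is $t$-exact. So $\Phi_N$ has Tor dimension $\le1$.

Taking $N=S$ gives (i). In (ii) the module $S/R$ is flat, and $\Psi^2=\Phi_{(S/R)\otimes_R(S/R)}[-2]$. ∎

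### 2.3 A Descent Criterion

Given a uniform Tor bound, acyclicity for left-bounded modules already implies effective descent for all modules.

**Proposition 2.3.1.** *Let $f\colon R\to S$ be a map of $A^+$-algebras and consider $T=T_S$ on $D^a_\square(R)$. Assume that*

(a) *for some $c\ge0$, all powers $T^n$ have Tor dimension $\le c$;*

(b) *$M=\operatorname{Tot}T^{\bullet+1}M$ for every left-bounded $M$.*

*Then $D^a_\square(R)=\operatorname{Tot}D^a_\square(S^{\otimes_R\bullet+1})$. Moreover, $M$ is discrete whenever $f^*M$ is.*

*Proof.* Put $Q_n=\operatorname{Tot}_nT^{\bullet+1}$, with $Q_{-1}=0$, and $G_n=\operatorname{fib}(\mathrm{id}\to Q_n)$. By (a), (b), (1) and the right $t$-exactness of $T$,
$$G_n(D_{\le0})\subset D_{\le c-n-1},\qquad G_n(D_{\ge0})\subset D_{\ge-n-1}.$$
For arbitrary $M$ and $i$, let $M'=\tau_{\le i+n+1}M$. The second bound shows that $\pi_iG_nM\to\pi_iG_nM'$ is injective. The first shows that $\pi_iG_{n+c+1}M'=0$. Hence $\pi_iG_{n+c+1}M\to\pi_iG_nM$ is zero. Taking $n=-1$ and $n=c$ in the long exact sequences gives, naturally in $M$,
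$$\pi_iM=\operatorname{im}(\pi_iQ_{2c+1}M\to\pi_iQ_cM).\tag{2}$$
Each $Q_n$ is a finite limit of positive powers of $T$. So (2) shows that $f^*$ is conservative and reflects discreteness.

We apply the comonadic descent theorem, in the form dual to [HA, Corollary 4.7.5.3]. Its base-change hypothesis is (S3). It remains to show that $f^*$, or equivalently $T$, preserves the totalization of any $f^*$-split cosimplicial object $M^\bullet$.

Write $N_m=\operatorname{Tot}_mM^\bullet$ and $N=\varprojlim N_m$. The tower of a split cosimplicial object is pro-constant. So the towers $(T^kN_m)_m$ for $k\ge1$, and hence the towers $(Q_nN_m)_m$, are pro-constant. By (2), $(\pi_iN_m)_m$ is the image of a map of pro-constant towers, and is therefore pro-constant. By the Milnor sequence, the objects $C_m=\operatorname{cofib}(N\to N_m)$ have pro-zero homotopy groups.

Now $\pi_iTC_m$ has a finite functorial filtration by subquotients of the objects $\pi_kT(\pi_{i-k}C_m)$ with $0\le k\le c$. So it is pro-zero too. Thus $\varprojlim TC_m=0$, that is, $TN=\varprojlim TN_m$. ∎

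## 3 Modules on v-Stacks

We first identify a class of affinoid perfectoid spaces on which no sheafification is needed (§§3.1–3.3). We then treat étale and proper maps (§§3.4–3.5) and assemble the six functors (§3.6).

### 3.1 Coefficients

**Definition 3.1.1.** Let $X$ be a small v-stack. An untilt $X^\sharp$ and a pseudouniformizer $\pi$ on it define the sheaf $\Lambda_0=\mathcal O^+_{X^\sharp}/\pi$. A *system of integral torsion coefficients* on $X$ is a sheaf of rings $\Lambda$, with almost structure induced by a map from some such $\Lambda_0$, for which
$$\Lambda(Y)\otimes_{\Lambda_0(Y)}\Lambda_0(Y')\to\Lambda(Y')$$
induces an equivalence on $D^a_\square$ for all maps $Y'\to Y$ of affinoid perfectoid spaces over $X$. Mann also imposes an acyclicity condition, which we do not need.

For affinoid perfectoid $Y$ put
$$R_Y=\mathcal O^+(Y^\sharp)/\pi,\qquad\mathcal F(Y)=D^a_\square(\Lambda(Y)).$$
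For a map $f\colon Y\to X$ of affinoid perfectoid spaces, let $T_Y=f_*f^*$ on $\mathcal F(X)$.

**Lemma 3.1.2.** *For affinoid perfectoid spaces $Y\to X\leftarrow X'$, the following maps are integral almost isomorphisms:* (i) $R_Y\to\Lambda_0(Y)$; (ii) $R_Y\otimes_{R_X}R_{X'}\to R_{Y\times_XX'}$.

*Proof.* (i) The group $H^1_v(Y^\sharp,\mathcal O^+)$ is almost zero [ECD, Proposition 8.8], so the map is an almost isomorphism. It also follows that $H^1_v(Y^\sharp,\mathfrak m\mathcal O^+)=\mathfrak m\otimes H^1_v(Y^\sharp,\mathcal O^+)=0$. Hence each element of $\Lambda_0(Y)$ differs from an element of $R_Y$ by a section of $\mathfrak m\mathcal O^+/\pi$. Such a section is nilpotent by quasicompactness.

(ii) The ring $\mathcal O^+$ of the fiber product is the completed integral closure of the image of the tensor product. So the map is integral. Being an almost isomorphism can be checked modulo a nilpotent ideal, so we may work in characteristic $p$.

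There $P=\mathcal O^+(Y)\otimes_{\mathcal O^+(X)}\mathcal O^+(X')$ is classical and perfect [BS17, Lemma 3.16]. Taking $p$-power roots shows that its $\varpi$-power torsion is almost zero, and that its image in $P[1/\varpi]$ is almost equal to its integral closure. ∎

Consequently $\mathcal F(Y)=D^a_\square(\Lambda(X)\otimes_{R_X}R_Y)$ for $Y$ over $X$. So $\mathcal F$ satisfies base-change for cartesian squares of affinoid perfectoid spaces, and $Y\mapsto T_Y$ turns cofiltered limits into colimits. The next lemma lets us prove bounds for one convenient choice of coefficients.

**Lemma 3.1.3.** *Let $G$ be a functor $T_Y$, or the total fiber of the square of such functors attached to a square of affinoid perfectoid spaces over $X$. If $G$ has Tor dimension $\le c$ for the coefficients $\mathcal O^+/\varpi$, then the same holds for every $\Lambda$.*

*Proof.* Let $X=\operatorname{Spa}(A,A^+)$ and choose a $p$-power root $\varpi'$ of $\varpi$ such that $\varpi'^\sharp$ divides $p$ and $\pi$. Restriction along each of the maps
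$$A^+/\varpi\to A^+/\varpi'\leftarrow R_X\to\Lambda(X)$$
commutes with $G$ by (S3). The first map transfers the bound to $A^+/\varpi'$. The second is surjective with nilpotent kernel, so a static module over $R_X$ is a finite extension of static modules over $A^+/\varpi'$. This transfers the bound to $R_X$. The third map transfers it to $\Lambda(X)$. ∎

### 3.2 Tame Spaces

**Definition 3.2.1.** The *Tor dimension* of a map $Y\to X$ of affinoid perfectoid spaces is that of $T_Y$ for the coefficients $\mathcal O^+/\varpi$. We call $X$ *tame* if there is a $c$ such that all such maps to $X$ have Tor dimension $\le c$. For a map $X\to Z$, we write $\delta(X/Z)$ for the Tor dimension of the diagonal $X\to X\times_ZX$.

Tor dimension is subadditive under composition and does not increase under base-change. By Lemma 3.1.3, a bound on it holds for all coefficients.

**Lemma 3.2.2.** *Let $Y\to Z$ be a map of affinoid perfectoid spaces with $Z$ totally disconnected. Then it has Tor dimension $\le1$; in particular $Z$ is tame. If it is a v-cover and $\Psi=\operatorname{fib}(\mathrm{id}\to T_Y)$, then $\Psi^2$ has Tor dimension $\le-1$.*

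*Proof.* We may take $\Lambda=\mathcal O^+/\varpi$. Pullback to a connected component of $Z$ is the stalk at a point of $\pi_0Z$. These functors are $t$-exact and jointly conservative. So we may assume $Z=\operatorname{Spa}(K,K^+)$ with $K^+$ a valuation ring.

Then $\mathcal O^+(Y)$ is the union of its finitely generated $K^+$-subalgebras. These are torsion-free, hence flat and finitely presented [Stacks, Tag 053E]. They are faithfully flat if a point of $Y$ lies over the closed point of $Z$. Reduce modulo $\varpi$ and apply Proposition 2.2.1. ∎

All other tame spaces that we need are obtained by looking at diagonals.

**Lemma 3.2.3.** *Let $X=\operatorname{Spa}(B,B^+)\to Z=\operatorname{Spa}(A,A^+)$ be a map of affinoid perfectoid spaces.*

(i) *If $Z$ is totally disconnected, then every $Y\to X$ has Tor dimension $\le\delta(X/Z)+1$.*

(ii) *$\delta(X/Z)$ is the flat dimension of the almost module $B^\circ/\varpi$ over $B^\circ/\varpi\otimes_{A^\circ/\varpi}B^\circ/\varpi$. In particular it does not depend on $A^+$ and $B^+$.*

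(iii) *$\delta$ is subadditive under composition and does not increase under base-change. It vanishes for monomorphisms and for cofiltered limits of finite étale maps. It is at most $n$ for the relative perfectoid ball of dimension $n$.*

*Proof.* (i) Factor the map as $Y\to Y\times_ZX\to X$. The first map is a base-change of the diagonal, and the second is a base-change of $Y\to Z$.

(ii) The diagonal is surjective on $\mathcal O^+/\varpi$. By (S2), pullback along it is the tensor product with the discrete almost module $B^\circ/\varpi$. A flat discrete module is a filtered colimit of finite free modules, so it acts $t$-exactly on solid modules. Applying this to a flat resolution of $\mathfrak m\otimes B^\circ/\varpi$ gives one inequality. The other follows by testing on discrete modules.

(iii) The diagonal of $X\to X'\to Z$ is the composite $X\to X\times_{X'}X\to X\times_ZX$, whose second map is a base-change of the diagonal of $X'\to Z$. This gives subadditivity, and the claim on base-change is clear. In the two vanishing cases the diagonal is an isomorphism or a cofiltered limit of clopen immersions. For the ball, the module in (ii) is the filtered colimit over $k$ of the quotients by the regular sequences $(T_i^{1/p^k}\otimes1-1\otimes T_i^{1/p^k})_{1\le i\le n}$. ∎

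Recall from [ECD, §21] that a map has $\operatorname{dim.trg}\le d$ if, for each induced extension $L/K$ of completed algebraically closed residue fields, some complete algebraically closed $L'\supset L$ has a dense subfield of transcendence degree $\le d$ over $K$. This invariant is subadditive under composition.

**Proposition 3.2.4.** *We have $\delta(X/Z)<\infty$ in each of the following cases.*

(a) *$X$ is of weakly perfectly finite type over $Z$.*

(b) *$X$ and $Z$ are std and $d=\operatorname{dim.trg}(X/Z)<\infty$.*

*Proof.* (a) By Lemma 3.2.3(ii) we may replace $A^+$ and $B^+$ by $A^\circ$ and $B^\circ$. Then $X$ has a monomorphism to a relative perfectoid ball, and Lemma 3.2.3(iii) applies.

(b) The flat dimension in Lemma 3.2.3(ii) can be computed on stalks over $\pi_0X\times\pi_0X$. Off the diagonal the module vanishes. It therefore suffices to prove $\delta(X/Z)\le d+1$ when $X=\operatorname{Spa}(L,L^\circ)$ and $Z=\operatorname{Spa}(K,K^\circ)$ for algebraically closed fields $K\subset L$.

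Choose $L'$ as above and put $X'=\operatorname{Spa}(L',L'^\circ)$. A transcendence basis of the dense subfield, scaled into $L'^\circ$, defines a map from $X'$ to a perfectoid ball of dimension $\le d$ over $Z$. The field $L'$ is the completed algebraic closure of the completed residue field at the image point. So this map is a cofiltered limit of finite étale maps followed by a monomorphism, and $\delta(X'/Z)\le d$.

Apply Lemma 3.2.3(i) to a projection $X'\times_ZX'\to X'$. It shows that $X'\times_XX'\to X'\times_ZX'$ has Tor dimension $\le d+1$. This map is the base-change of the diagonal of $X\to Z$ along $X'\times_ZX'\to X\times_ZX$. The latter map is almost faithfully flat on $\mathcal O^+/\varpi$, because $L^\circ\to L'^\circ$ is faithfully flat. Flat dimension descends along faithfully flat maps, so $\delta(X/Z)\le d+1$. ∎

### 3.3 Descent on Tame Spaces

We now check hypothesis (b) of Proposition 2.3.1. The only computation needed is a solid form of Tate acyclicity.

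**Lemma 3.3.1.** *Let $Y$ be affinoid perfectoid and $h\in\mathcal O(Y)$. Put $U_1=\{|h|\le1\}$, $U_2=\{|h|\ge1\}$ and $U_3=U_1\cap U_2$. For left-bounded $M\in\mathcal F(Y)$,*
$$M\to T_{U_1}M\oplus T_{U_2}M\to T_{U_3}M$$
*is a fiber sequence.*

*Proof.* Consider the rings
$$B_0=\mathbb F_p[x,y],\quad B_1=\mathbb F_p[x,y/x],\quad B_2=\mathbb F_p[x/y,y],\quad B_3=\mathbb F_p[x,(y/x)^{\pm1}].$$
Comparing monomials shows that $0\to B_0\to B_1\oplus B_2\to B_3\to0$ is exact. It stays exact after applying $\prod_I$. So by (S1), $\mathrm{id}\to T_{B_1}\oplus T_{B_2}\to T_{B_3}$ is a fiber sequence on $D_\square(B_0)$.

The same holds for the rings $B_i^{1/p^k}$. By (S3) and (S2) it then holds for the perfections, and for their reductions modulo $x$. These reductions are the rings $\mathcal O^+/x$ of the perfectoid disc over $\mathbb F_p((x^{1/p^\infty}))$ with coordinate $y$, and of its subsets $|y|\le|x|$, $|y|\ge|x|$ and $|y|=|x|$.

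Choose $\varpi$ with $\varpi h\in\mathcal O^+(Y)$. Base-change along $x\mapsto\varpi$, $y\mapsto\varpi h$ proves the claim for $\mathcal O^+/\varpi$. Lemma 3.1.3, applied for every $c$, proves it for $\Lambda$. ∎

Call $N\in\mathcal F(X)$ *sheafy* if $Y\mapsto T_YN$ is a hypercomplete v-sheaf on affinoid perfectoid spaces over $X$. Pullbacks of sheafy objects are sheafy, because restriction of scalars reflects limits.

**Proposition 3.3.2.** *If $X$ is tame, then every $N\in\mathcal F(X)$ is sheafy.*

*Proof.* Since $T_Y$ is right t-exact, $T_YN=\varprojlim_nT_Y\tau_{\le n}N$. So we may assume that $N$ is left-bounded. By tameness, the presheaf $\mathcal G(Y)=T_YN$ is then uniformly left-bounded. It is therefore hypercomplete as soon as it is a sheaf.

The presheaf $\mathcal G$ preserves finite products. Call a map over $X$ *good* if $\mathcal G$ satisfies Čech descent along all its base-changes. Good maps are stable under composition, and $f$ is good if some $fg$ is [LZ12, Lemma 3.1.2]. We show that every v-cover is good.

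*Step 1.* Laurent covers are good by Lemma 3.3.1. Every finite rational cover is refined by an iterated Laurent cover [KL15, §2.4], so it is good.

*Step 2.* Every $Y$ has a cover $Z\to Y$ by a totally disconnected space that is a cofiltered limit of finite rational covers [ECD, Proposition 7.12, Lemma 7.13]. This cover is good, since $\mathcal G$ turns cofiltered limits into filtered colimits, and these commute with uniformly left-bounded totalizations.

*Step 3.* A v-cover of a totally disconnected space is good. Indeed, let $W'\to W$ be a base-change of it, let $T=T_{W'}$ on $\mathcal F(W)$, and let $M=N|_W$. The object $M$ is left-bounded, and by Lemma 3.2.2 all $T^n$ have Tor dimension $\le1$. Thus
$$C=\operatorname{fib}(M\to\operatorname{Tot}T^{\bullet+1}M)$$
is left-bounded, and $T$ commutes with this totalization. Applying $T$ splits the augmented cosimplicial object, so $TC=0$. Hence $C=\Psi^{2n}C$ for all $n$. As $\Psi^2$ has Tor dimension $\le-1$, we get $C=0$.

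Finally, any v-cover $Y'\to Y$ is refined by $Y'\times_YZ\to Z\to Y$, with $Z$ as in Step 2. ∎

Let $\mathcal D$ be the hypercomplete v-sheafification of $\mathcal F$ on affinoid perfectoid spaces with coefficients.

**Theorem 3.3.3.** *If $X$ is tame, then $\mathcal F(X)\to\mathcal D(X)$ is an equivalence.*

*Proof.* Hypercomplete sheafification is left exact, so it sheafifies the presheaves of mapping spaces. For any affinoid perfectoid $W$ and $M,N\in\mathcal F(W)$, this presheaf is
$$Y\mapsto\operatorname{Map}(M|_Y,N|_Y)=\operatorname{Map}(M,T_YN).$$
Hence $\mathcal F(W)\to\mathcal D(W)$ is fully faithful on the subcategory $\mathcal F'(W)$ of sheafy objects. For $W=X$ this gives full faithfulness, by Proposition 3.3.2.

An object of $\mathcal D(X)$ comes from $\mathcal F(Y)$ on some v-cover $Y\to X$. We may take $Y$ totally disconnected, so that $\mathcal F(Y)=\mathcal F'(Y)$. With $Y_\bullet$ the Čech nerve, our object then lies in the full subcategory $\operatorname{Tot}\mathcal F'(Y_\bullet)$ of $\operatorname{Tot}\mathcal D(Y_\bullet)=\mathcal D(X)$.

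Proposition 2.3.1 applies to $Y\to X$. Condition (a) holds because $T_Y^{n+1}=T_{Y_n}$ and $X$ is tame, and (b) is Proposition 3.3.2. So $\mathcal F(X)=\operatorname{Tot}\mathcal F(Y_\bullet)$, and our object comes from $\mathcal F(X)$. ∎

*Proof of Theorem 1.1.1.* Hypercomplete sheaves on a site are equivalent to hypercomplete sheaves on any basis [Aok23, Appendix A]. So $\mathcal D$ extends to small v-stacks, and it is determined by its restriction to totally disconnected spaces. The spaces in the statement are tame by Proposition 3.2.4(a) and Lemma 3.2.3(i), so Theorem 3.3.3 applies. ∎

Computing with a hypercover by disjoint unions of std spaces shows that $\mathcal D(X)$ is presentable and that $\otimes$ and $f^*$ preserve colimits. So $\underline{\operatorname{Hom}}$ and $f_*$ exist.

**Definition 3.3.4.** Let $\mathcal Q(X)\subset\mathcal D(X)$ consist of the objects whose pullback to every std space is discrete. We write $\Gamma_f$ for the right adjoint of $f^*\colon\mathcal Q(X)\to\mathcal Q(Y)$.

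By the last assertion of Proposition 2.3.1, $\mathcal Q$ is a hypercomplete subsheaf of $\mathcal D$, with $\mathcal Q(X)=D^a(\Lambda(X))$ for tame $X$. For a map $Z'\to Z$ of std spaces, $R_Z\to R_{Z'}$ is flat [ECD, Proposition 7.23]. So $\mathcal Q(X)$ has a left complete $t$-structure for which pullbacks and filtered colimits are $t$-exact.

**Lemma 3.3.5.** *Let $f\colon Y\to X$ be a map. Suppose that $f_Z^*$ has a left (resp. right) adjoint for every std $Z\to X$, and that these adjoints commute with pullback along maps of std spaces over $X$. Then $f^*$ has a left (resp. right) adjoint commuting with every base-change. The projection formula and preservation of colimits may be checked over the spaces $Z$. The same holds for $\mathcal Q$.*

*Proof.* Std spaces form a basis, so $f^*$ is the limit of the functors $f_Z^*\colon\mathcal D(Z)\to\mathcal D(Y_Z)$. Under our hypothesis its adjoint is computed termwise [HA, Corollary 4.7.4.18]. This also applies to every base-change of $f$. ∎

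### 3.4 Étale Morphisms

**Proposition 3.4.1.** *For an étale map $j\colon U\to X$, the functor $j^*$ has a left adjoint $j_\natural$ satisfying base-change and the projection formula.*

*Proof.* By Lemma 3.3.5 we may assume that $X=\operatorname{Spa}(A,A^+)$ is std. Call an open subset *basic* if it has the form $\{|a|\ge1\}$ with $a\in A^+$.

Basic opens form a basis. To see this, let $x$ lie in a quasicompact open $V$, and let $\operatorname{Spa}(K,K^+)$ be the component of $x$. On this component, $V$ is cut out by $|b|\ge1$ for some $b\in K^+$. Lift $b$ modulo $\varpi$ to $a\in A^+$. The symmetric difference of $V$ and $\{|a|\ge1\}$ is quasicompact and misses the component, so it misses a clopen neighborhood of it. Multiplying $a$ by the idempotent of that neighborhood gives a basic open containing $x$ and contained in $V$.

If $U=\{|a|\ge1\}$ is basic, then $R_U=R_X[1/a^\sharp]$. So (S4) gives $j_\natural$ and the projection formula. Base-change follows from (S3) by passing to left adjoints.

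In general, $j$ is a local isomorphism because $X$ is std. Let $\mathcal B$ be the basis of opens $V\subset U$ mapping isomorphically onto basic opens. Then $\mathcal D(U)=\varprojlim_{V\in\mathcal B}\mathcal D(V)$, and the same holds after any base-change. Hence
$$j_\natural M=\varinjlim_{V\in\mathcal B}(j|_V)_\natural(M|_V)$$
is a left adjoint, and both formulas hold term by term. ∎

For an open immersion, base-change shows that $j_\natural$ is fully faithful. The next lemma is the remaining compatibility needed to define $f_!$.

**Lemma 3.4.2.** *Let $j\colon U\to X$ be an open immersion and $g\colon Y\to X$ a map, with base-changes $j'$ and $g'$. Let $g_?\colon\mathcal D(Y)\to\mathcal D(X)$ and $g'_?\colon\mathcal D(Y_U)\to\mathcal D(U)$ be functors with $j^*g_?\cong g'_?j'^*$, and assume that $g_?$ satisfies the projection formula. Then the exchange map*
$$j_\natural g'_?\to j_\natural g'_?j'^*j'_\natural\cong j_\natural j^*g_?j'_\natural\to g_?j'_\natural$$
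*is an isomorphism.*

*Proof.* The first arrow is invertible because $j'_\natural$ is fully faithful. We have $j_\natural j^*=-\otimes j_\natural1$ and $g^*j_\natural1=j'_\natural1$. So the projection formula identifies the last arrow with $g_?$ applied to the isomorphism $j'_\natural j'^*j'_\natural\to j'_\natural$. ∎

Taking $g=j$ shows that $j_!\cong j_\natural$ for open immersions, in any formalism that extends $\mathcal D$ and in which $j_!$ is defined.

### 3.5 Bounded Morphisms

For a separated map $f\colon Y\to X$, let $\overline Y^{/X}$ be its canonical compactification. We use these facts from [ECD, §18 and Proposition 22.3].

- The construction commutes with base-change and preserves fiber products, surjections and diamonds.
- It yields a proper map if $f$ is quasicompact, and gives back $Y$ if $f$ is proper.
- For affinoid perfectoid spaces it keeps $\mathcal O(Y)$ and replaces $\mathcal O^+(Y)$ by the integral closure of $\mathcal O^+(X)+\mathcal O(Y)^{\circ\circ}$.
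- The map $f$ is *compactifiable* if $Y\to\overline Y^{/X}$ is an open immersion. Such maps are stable under composition and base-change, and include separated étale maps.

**Definition 3.5.1.** A map $f\colon Y\to Z$ to a std space has *finite cohomological dimension* if, for the coefficients $\mathcal O^+/\varpi$, the functor $\Gamma_f$ sends all static objects into a fixed $\mathcal Q(Z)_{\ge-d}$. A map $f\colon Y\to X$ is *bounded* if it is quasicompact, separated and representable in diamonds, and $f_Z$ has finite $\operatorname{dim.trg}$ and finite cohomological dimension for every std $Z\to X$.

Restriction of coefficients commutes with $\Gamma_f$. So the argument of Lemma 3.1.3 transfers the bound $d$ to all coefficients.

**Proposition 3.5.2.** *Let $f\colon Y\to X$ be bounded.*

(i) *$\Gamma_f$ commutes with base-change.*

(ii) *If $f$ is proper, then $f_*\colon\mathcal D(Y)\to\mathcal D(X)$ preserves colimits and satisfies base-change and the projection formula.*

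*Proof.* By Lemma 3.3.5 we may assume that $X=Z$ is std, and consider only base-changes to std spaces $Z'$. Choose a quasi-pro-étale cover of $Y$ by a std space. The terms $Y_n$ of its Čech nerve are std [ECD, Lemma 7.19] and have finite $\operatorname{dim.trg}$ over $Z$. Put $W_n=\overline{Y_n}^{/Z}$. By Proposition 3.2.4(b) and Lemma 3.2.3, the spaces $Y_n\times_ZZ'$ and $W_n\times_ZZ'$ are tame.

*Step 1: $\Gamma_f$ preserves colimits and is $\mathcal Q(Z)$-linear.* By left completeness, $\Gamma_f$ maps $\mathcal Q_{\ge0}$ into $\mathcal Q_{\ge-d}$. Hence $\pi_i\Gamma_fM=\pi_i\Gamma_f\tau_{\le i+d}M$. The right side is computed by a uniformly left-bounded totalization over $Y_\bullet$, so it commutes with filtered colimits. Linearity follows, because shifts of the unit generate $\mathcal Q(Z)$ under colimits.

*Step 2: a tensor product formula.* Let $\mathcal E=\mathcal Q$ in case (i) and $\mathcal E=\mathcal D$ in case (ii). We claim that pullback induces an equivalence
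$$\mathcal E(Z')\otimes_{\mathcal Q(Z)}\mathcal Q(Y)\xrightarrow{\ \sim\ }\mathcal E(Y_{Z'}).\tag{3}$$
The category $\mathcal E(Z')$ is a retract of a compactly generated one. So it is dualizable as a module over the rigid category $D(\Lambda(Z))$ [GR17, Chapter 1, §9]. Tensor products over the localization $\mathcal Q(Z)$ agree with those over $D(\Lambda(Z))$. Therefore $\mathcal E(Z')\otimes_{\mathcal Q(Z)}-$ preserves limits, and (3) may be checked on the terms of a Čech nerve.

In case (i) use $Y_\bullet$. By tameness and Lemma 3.1.2, both sides of (3) for $Y_n$ are the category of $\Lambda(Y_n)$-modules in $\mathcal Q(Z')$.

In case (ii) use $W_\bullet$, which is the Čech nerve of a cover of $Y$ because $f$ is proper. The map $R_Z\to R_{W_n}$ is integral. So by tameness, Lemma 3.1.2 and (S2), both sides of (3) for $W_n$ are the category of $\Lambda(W_n)$-modules in $\mathcal D(Z')$.

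*Step 3.* By Step 1, $f^*\dashv\Gamma_f$ is an adjunction of presentable $\mathcal Q(Z)$-module categories. Tensor it with $\mathcal E(Z')$. By (3), the right adjoint of $f_{Z'}^*$ on $\mathcal E$ is $\mathrm{id}\otimes\Gamma_f$. This functor preserves colimits, is $\mathcal E(Z')$-linear, and commutes with pullback in $Z'$. ∎

**Lemma 3.5.3.**

(i) *A quasicompact injection $i$ is bounded, and $\Gamma_i$ is $t$-exact.*

(ii) *Bounded maps are stable under base-change, composition and canonical compactification.*

(iii) *Let $Y$ be a locally spatial diamond over a std space $Z$. Suppose that $Y$ is v-covered by quasiseparated subsheaves $Y_\alpha$ of finite cohomological dimension over $Z$. Then every quasicompact separated open $V\subset Y$ has finite cohomological dimension over $Z$.*

*Proof.* (i) A quasicompact subsheaf of a std space is std [ECD, Corollary 10.6, Lemma 7.19]. Over a std base, $\Gamma_i$ is therefore a restriction of scalars. Now use Proposition 3.5.2(i).

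(ii) Base-change is clear. Let $g\colon W\to Y$ and $f\colon Y\to Z$ be bounded, with $Z$ std, and let $Y_\bullet$ and $W_\bullet$ be as in the previous proof. The base-change of $g$ to $Y_0$ has finite $\operatorname{dim.trg}$, hence so does $fg$. The functor $\Gamma_g$ commutes with pullback to $Y_0$, which is $t$-exact and conservative. So $\Gamma_g$ lowers degrees by a bounded amount, and so does $\Gamma_{fg}=\Gamma_f\Gamma_g$.

The diamond $\overline Y^{/Z}$ is covered by $W_0$, which has the same rank one points as $Y_0$. So it has finite $\operatorname{dim.trg}$. The $t$-exact restriction functor
$$\mathcal Q(\overline Y^{/Z})=\operatorname{Tot}\mathcal Q(W_\bullet)\to\operatorname{Tot}\mathcal Q(Y_\bullet)=\mathcal Q(Y)$$
is an equivalence, as each $R_{W_n}\to R_{Y_n}$ is an almost isomorphism. So $\overline Y^{/Z}$ has finite cohomological dimension.

(iii) Taking images of affinoid perfectoid spaces, cover $V$ by finitely many quasicompact subsheaves $V_k$, each contained in some $Y_\alpha$. Each intersection $V_J$ of some of the $V_k$ has a quasicompact injection into some $Y_\alpha$. By (i) it has finite cohomological dimension. The cohomology of $V$ is a finite limit of the cohomologies of the $V_J$. ∎

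We can now introduce the maps that will receive shriek functors.

**Definition 3.5.4.** Let $f\colon Y\to X$ be representable in locally spatial diamonds and compactifiable on an open cover of $Y$.

(a) Following Mann, $f$ is *bdcs* if two conditions hold. First, for every diamond $X'\to X$, the diamond $Y_{X'}$ is v-covered by diamonds of finite $\operatorname{dim.trg}$ over $X'$. Second, for every std $Z\to X$, the diamond $Y_Z$ is v-covered by quasiseparated subsheaves along whose maps to $Z$ the pushforward of $\mathbb Z_\square$-solid quasicoherent almost $\mathcal O^+/\varpi$-modules has finite cohomological dimension.

(b) We call $f$ *admissible* if for every std $Z\to X$, every quasicompact separated open of $Y_Z$ is bounded over $Z$.

**Lemma 3.5.5.** *Bdcs maps and étale maps are admissible. Admissible maps are stable under base-change, composition and passage to diagonals.*

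*Proof.* Discrete modules embed $t$-exactly into $\mathbb Z_\square$-solid ones. On them, $\Gamma$ is the underlying discrete module of the solid pushforward, and taking the underlying module is $t$-exact. So the subsheaves in (a) have finite cohomological dimension in our sense. By Lemma 3.5.3(iii), so does every quasicompact separated open of $Y_Z$. Such an open has finite $\operatorname{dim.trg}$ by quasicompactness. As this holds for all $Z$, bdcs maps are admissible.

For étale maps and closed immersions, the opens in (b) are std and pro-étale over $Z$, hence bounded.

Stability under base-change is clear. Consider admissible maps $W\to Y\to Z$ with $Z$ std, and a quasicompact separated open $U\subset W$. Cover $U$ by finitely many quasicompact opens $U_k$ mapping into quasicompact separated opens $V_k\subset Y$. Both $U_k\to V_k$ and $V_k\to Z$ are bounded. So Lemma 3.5.3(ii) and (iii) give stability under composition.

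Finally, the diagonal of an admissible map is a closed immersion followed by an open immersion. ∎

### 3.6 The Six Functors

Fix a small v-stack with coefficients, and let $\mathcal C$ be the category of small v-stacks over it. Each assertion of Theorem 1.1.2 takes place in such a category. The constructions below are characterized by universal properties and computed on slices, so the functors do not depend on the chosen base. We use the terminology of Appendix A.

**Theorem 3.6.1.** *The sheaf $\mathcal D$ extends to a formalism on $(\mathcal C,\text{admissible maps})$ in which $f_!=f_*$ for proper $f$ and $j_!=j_\natural$ for étale $j$.*

*Proof.* *Step 1.* Let $I$ be the class of quasicompact open immersions and $P$ the class of proper bounded maps. By Lemma 3.5.3, both are stable under composition, base-change and diagonals. Moreover, compactifiable bounded maps are stable under composition, and each factors as a map in $I$ followed by one in $P$.

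Propositions 3.4.1 and 3.5.2 and Lemma 3.4.2 verify the remaining hypotheses of Theorem A.1.1. We obtain a formalism for compactifiable bounded maps. Restrict it to the class $E_0$ of quasicompact compactifiable admissible maps. Proper admissible maps lie in $P\cap E_0$, so they satisfy $f_!=f_*$.

*Step 2.* Let $E_1$ be the class of separated admissible maps, and let $\mathcal C'\subset\mathcal C$ consist of the quasiseparated locally spatial diamonds. For $Y\to X$ in $E_1$ with $X\in\mathcal C'$, the quasicompact opens of $Y$ that are compactifiable over $X$ form a cover as required in Lemma A.2.1. So the formalism extends from $(\mathcal C',E_0)$ to $(\mathcal C',E_1)$.

Lemma A.2.2 extends it to $(\mathcal C,E_1)$. By the uniqueness in that lemma, the result agrees with Step 1 on $(\mathcal C,E_0)$.

*Step 3.* For admissible $Y\to X$, the opens of $Y$ that are separated over $X$ form a cover as in Lemma A.2.1, with respect to $E_1$. This extends the formalism to all admissible maps.

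*Step 4.* Let $j\colon U\to X$ be étale and $g\colon Y\to X$ admissible. We claim that the exchange map $j_\natural g'_!\to g_!j'_\natural$ is an isomorphism. By base-change we may assume that $X$ is std. Then $\mathcal D(Y_U)$ is generated under colimits by the images of the functors $k'_\natural$, where $k'$ is the base-change of an open immersion $k\colon V\to U$ such that $jk$ is an open immersion. By Lemma 3.4.2 the exchange maps for $k$ and $jk$ are invertible. So the exchange map for $j$ is invertible on these generators, which proves the claim.

Now take $g=j$. Writing $p_1,p_2\colon U\times_XU\to U$ for the projections, we get $j_\natural p_{2!}\cong j_!p_{1\natural}$. The diagonal $\Delta$ is an open immersion, so $\Delta_!\cong\Delta_\natural$. Precomposing with it gives $j_\natural\cong j_!$. ∎

*Proof of Theorem 1.1.2.* Bdcs maps are admissible by Lemma 3.5.5, so Theorem 3.6.1 applies to them. The functor $f_!$ preserves colimits and so has a right adjoint $f^!$. Assertions 1, 3 and 4 are part of the structure of a formalism [Sch25, Lecture III]. Assertion 2 is contained in Theorem 3.6.1. ∎

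## A Appendix: Correspondences

Here we collect the formal results used in §3.6.

### A.1 Construction

Let $\mathcal C$ and $\mathcal D$ be as in §3.6. All classes of maps below contain the isomorphisms and are stable under composition, base-change and diagonals. In particular, if $g$ and $gf$ lie in such a class, then so does $f$.

For such a class $E$, let $\operatorname{Corr}(\mathcal C,E)$ be the symmetric monoidal $\infty$-category of correspondences $X\leftarrow W\to Y$ with right leg in $E$. The next theorem is due to Liu–Zheng [LZ12] and Mann. We quote the independent version of Cnossen–Lenz–Linskens.

**Theorem A.1.1** ([CLL25, Theorems A and B]). *Let $I,P\subset E$ be classes such that every map in $E$ is a composite $pi$ with $i\in I$ and $p\in P$, and such that maps in $I\cap P$ are truncated. Suppose that $i^*$ has a left adjoint $i_\natural$ for $i\in I$, and that $p^*$ has a right adjoint $p_*$ for $p\in P$, both satisfying base-change and the projection formula. Suppose also that the exchange maps $i_\natural p'_*\to p_*i'_\natural$ of cartesian squares are invertible. Then $\mathcal D$ extends to a lax symmetric monoidal functor on $\operatorname{Corr}(\mathcal C,E)$ with $i_!=i_\natural$ and $p_!=p_*$.*

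### A.2 Extension

Let $\mathcal C'\subset\mathcal C$ be a full subcategory containing the std spaces, and containing the source of every map in $E$ whose target it contains. A *formalism on $(\mathcal C',E)$* is a map of $\infty$-operads extending $\mathcal D$, from the full suboperad of $\operatorname{Corr}(\mathcal C,E)$ on $\mathcal C'$ to presentable $\infty$-categories. The two arguments below are adapted from [Man22, §A.5].

**Lemma A.2.1.** *Let $E_0\subset E$. Suppose that for each $Y\to X$ in $E$ with $X\in\mathcal C'$, there is an open cover $\mathcal V$ of $Y$, stable under pairwise intersections, such that $V\to Y$ and $V\to X$ lie in $E_0$ for all $V\in\mathcal V$. Then every formalism on $(\mathcal C',E_0)$ extends to $(\mathcal C',E)$.*

*Proof.* We show that the operadic left Kan extension [HA, §3.1.2] exists and has the value $\mathcal D(X)$ at each $X\in\mathcal C'$. Its value is the colimit of $\bigotimes_i\mathcal D(Y_i)$ over the correspondences $(Y_i)_i\leftarrow Y\to X$. Those of the form $Y=Y\to X$ span a reflective, hence cofinal, subcategory $\mathcal K$. Its objects are the maps $Y\to X$ in $E$, its morphisms are the $X$-maps in $E_0$, and the transition functors are the $!$-pushforwards.

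The full subcategory $\mathcal K_0\subset\mathcal K$ of maps in $E_0$ has the final object $X$. So it suffices to prove that the diagram on $\mathcal K$ is left Kan extended from $\mathcal K_0$. That is, for $Y\in\mathcal K$ and $\mathcal I=(\mathcal K_0)_{/Y}$, we need $\varinjlim_{\mathcal I}\mathcal D=\mathcal D(Y)$.

Let $\mathcal J\subset\mathcal I$ consist of the maps factoring through a member of $\mathcal V$. Let $W$ be either $Y$ or an object of $\mathcal I$. The functor $\mathcal V\to\mathcal J_{/W}$, $V\mapsto W\times_YV$, is cofinal, because the members of $\mathcal V$ through which a given object of $\mathcal J$ factors form a nonempty set stable under intersections. Therefore
$$\varinjlim_{\mathcal J_{/W}}\mathcal D=\varinjlim_{V\in\mathcal V}\mathcal D(W\times_YV)=\mathcal D(W).$$
For the last equality, Lemma 3.4.2 identifies the diagram with that of the full subcategories $j_\natural\mathcal D(W\times_YV)\subset\mathcal D(W)$. Passing to right adjoints turns the equality into the sheaf property.

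Thus the diagram on $\mathcal I$ is left Kan extended from $\mathcal J$, and its colimit is $\mathcal D(Y)$. These colimits are operadic colimits, since the tensor product of presentable $\infty$-categories preserves colimits in each variable. ∎

**Lemma A.2.2.** *Every formalism on $(\mathcal C',E)$ extends uniquely to $(\mathcal C,E)$.*

*Proof.* View the formalism as a functor on the total category of the operad, sending a tuple $(Y_j)_j$ to $\prod_j\mathcal D(Y_j)$ [HA, Proposition 2.4.1.7]. Take its right Kan extension. The value at $(X_i)_i$ is a limit over the correspondences
$$(X_i)_i\leftarrow(Y'_j)_j\to(Y_j)_j\qquad\text{with }Y_j\in\mathcal C'.$$
Here $Y'_j\in\mathcal C'$ as well. So the correspondences with $Y'_j=Y_j$ span a coreflective subcategory, which computes the same limit.

We may restrict further to tuples of maps $Z_i\to X_i$ with $Z_i\in\mathcal C'$. Indeed, the relevant comma categories are products, over $i$, of categories of factorizations through $\mathcal C'$ of a map $Y_j\to X_i$ or $\varnothing\to X_i$. Each has an initial object, so they are weakly contractible.

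The limit is therefore
$$\prod_i\ \varprojlim_{Z\in\mathcal C'_{/X_i}}\mathcal D(Z)=\prod_i\mathcal D(X_i),$$
since $\mathcal C'$ contains a basis. So the Kan extension is again a map of operads extending $\mathcal D$, and any other extension maps isomorphically to it. Its functors preserve colimits, as can be checked after base-change to $\mathcal C'$. ∎
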